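# A short proof of the arithmetic inner product formula at ramified places of root number −1

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chi extended the theorems of Li and Liu on Chow groups and central $L$-derivatives for $\mathrm U(r,r)$ to representations with root number $-1$ at ramified places. We give a shorter proof. The local theory is reduced to a comparison of exponents, Witt's theorem and a Tate integral. The required vanishing of cohomology is reduced to a dimension count in the sequence of vanishing cycles.

## 1. Introduction

The formula of Gross and Zagier [GZ86] expresses the central derivative of an $L$-function as the height of an algebraic cycle. Kudla [Kud97] proposed to regard such identities as arithmetic analogues of the theta correspondence. For unitary groups, Liu [Liu11] made this precise in the conjectural arithmetic inner product formula. Its local ingredient is the Kudla–Rapoport conjecture, of which the following cases concern us.

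- At inert places, Li and Zhang [LZ22] proved it for self-dual and almost self-dual lattices.
- At ramified places, Li and Liu [LL22] proved it for the exotic smooth model, and He, Li, Shi and Yang [HLSY23] for the Krämer model.

Li and Liu [LL21, LL22] established the formula under local conditions that force the root number to be $+1$ at every ramified place. Chi [Chi] used the Krämer model to allow the root number $-1$. That proof computes intertwining operators on several families of Iwahori-fixed vectors, evaluates doubling integrals, constructs a Satake isomorphism and describes strata of the special fiber as moduli spaces. We show that these steps can be avoided.

### 1.1. Main results

Let $E/F$ be a CM extension, let $n=2r$, and let $G=\mathrm U(r,r)$ be the quasi-split unitary group over $F$. Write $K_v\subset G(F_v)$ for the stabilizer of $O_{E_v}^n$. Let $\mathtt V^\heartsuit$ be the set of split or inert places $v$ with the following property: for every ramified place $v'$ of the same residue characteristic, the Galois closure of $E_{v'}$ generates an unramified extension of $F_v$. It contains almost all finite places.

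**Assumption 1.1.** The field $F$ is not $\mathbb Q$, and its $2$-adic places split in $E$. The cuspidal representation $\pi$ of $G(\mathbb A_F)$ satisfies the following conditions.

1. Each archimedean component is the holomorphic discrete series of Harish-Chandra parameter $\{\frac{n-1}2,\dots,\frac{1-n}2\}$. Each finite component is tempered.
2. At an inert place, $\pi_v$ is unramified or almost unramified in the sense of [Liu22]. The places $\mathtt S_\pi$ of the second kind are unramified over $\mathbb Q$.
3. At a ramified place, $\pi_v$ is $K_v$-spherical or regularly almost spherical (Definition 3.1). Write $\mathtt S'$ for the set of places of the second kind.
4. If $\mathtt R_\pi$ is the set of split places where $\pi$ ramifies, then $\mathtt R_\pi\cup\mathtt S_\pi\subset\mathtt V^\heartsuit$.

Put $\mathtt S=\mathtt S_\pi\cup\mathtt S'$, and suppose throughout that $r[F:\mathbb Q]+|\mathtt S|$ is odd. Let $V$ be the totally positive definite hermitian space of rank $n$ over $\mathbb A_E$ whose nonsplit finite components are those at $\mathtt S$. It is incoherent. Put $H=\mathrm U(V)$, and let $X_L/E$ be the associated projective Shimura varieties of dimension $n-1$.

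Choose lattices $\Lambda_v\subset V_v$ as follows. Outside $\mathtt S$ they are self-dual, and at $\mathtt S_\pi$ almost self-dual, for the additive character of $E_v$ used in [LL22]. At $\mathtt S'$ they are *unimodular*, that is, self-dual for the hermitian form. The stabilizer $L_v$ of $\Lambda_v$ is the stabilizer of a special vertex. Hence, for a finite set $\mathtt R\supset\mathtt R_\pi$ of finite places, the Hecke algebra $\mathbb T^{\mathtt R}$ of $L^{\mathtt R}=\prod_{v\notin\mathtt R}L_v$ over $\mathbb Q^{\rm ac}$ is commutative.

The theta lift $\tilde\pi^\infty$ of $\pi^\infty$ has $L^{\mathtt R}$-fixed vectors; at $\mathtt S'$ this is Proposition 4.1. The algebra $\mathbb T^{\mathtt R}$ acts on them by a character $\chi$, whose kernel we call $\mathfrak m_\pi^{\mathtt R}$.

**Theorem 1.2** ([Chi, Theorem 1.5]). *Suppose that $L'(\frac12,\pi)\neq0$. If $\mathtt R\supset\mathtt R_\pi$ contains at least two split places of $\mathtt V^\heartsuit$, then*
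$$\varinjlim_{L_{\mathtt R}}\bigl(\mathrm{CH}^r(X_{L_{\mathtt R}L^{\mathtt R}})^0_{\mathbb Q^{\rm ac}}\bigr)_{\mathfrak m_\pi^{\mathtt R}}\neq0 .$$

Raum [Raum] proved that Kudla's generating series is modular, so the arithmetic theta lifts $\Theta_\phi(\varphi)$ are defined. Only the next theorem uses this.

**Theorem 1.3** ([Chi, Theorem 1.6]). *Let $\varphi_1,\varphi_2\in\pi$ be factorizable, with archimedean components of lowest weight that pair to $1$. Let $\phi_1,\phi_2\in\mathcal S(V^r\otimes\mathbb A_F^\infty)$ be factorizable. Then*
$$\langle\Theta_{\phi_1}(\varphi_1),\Theta_{\phi_2}(\varphi_2)\rangle^\natural=\frac{L'(\frac12,\pi)}{b_{2r}(0)}\,C_r^{[F:\mathbb Q]}\prod_{v<\infty}\mathfrak Z_v^\natural(\bar\varphi_{1v},\varphi_{2v},\phi_{1v}\otimes\bar\phi_{2v}).$$
*If $L'(\frac12,\pi)\ne0$, then $\tilde\pi^\infty$ embeds in $\varinjlim_L\mathrm{CH}^r(X_L)^0_{\mathbb C}$.*

Here $\langle\,,\rangle^\natural$ is the normalized height and $\mathfrak Z_v^\natural$ is the normalized doubling zeta integral. The constant $C_r$ is its archimedean value, and $b_{2r}(s)=\prod_{i=1}^{2r}L(2s+i,\eta_{E/F}^i)$.

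**Remark 1.4.** We use no result of [Chi], but we share its external inputs, which are stated below as (A)–(E), in §5.1 and in §6.2. One of them is [LL21, Hypothesis 6.6], on the Galois action on the cohomology of $X_L$. It is taken as known in [Chi] on the strength of [KSZ], and we use it on the same footing. A reader who regards it as open should regard both proofs as conditional on it.

We never evaluate a zeta integral at $\mathtt S'$. The explicit constant of [Chi, Corollary 1.7] is therefore neither used nor confirmed here.

### 1.2. Structure of this paper

The global strategy is that of Li and Liu, and its application to the Krämer model is that of Chi. Three things have to be proved at a place of $\mathtt S'$.

**(I) A test vector (Sections 3 and 4).** The function $1_{\Lambda_v^r}$ must survive in the theta correspondence. We write down an equivariant map whose value on it is a convergent geometric series. The map comes from the calculation of Jacquet modules by Rallis and Kudla [Ral82, Kud86].

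**(II) Vanishing of cohomology (Section 5).** Heights must agree with intersection numbers. We compare the dimensions of two terms in the sequence of vanishing cycles. The use of the multiplicity formula is adapted from [LL21, §9]. We need neither the cohomology of the components of the special fiber nor a weight spectral sequence.

**(III) The Hecke action (Sections 3 and 7).** Theorem 1.2 involves the Hecke algebra at $\mathtt S'$. We control it one Fourier coefficient at a time, by Witt's theorem and Möbius inversion, in the spirit of Howe's treatment of the unramified correspondence [How79].

Section 2 fixes notation, and Section 6 computes the local indices.

## 2. Notations and recollections

### 2.1. The doubling method

Write $T(x)$ for the moment matrix of a tuple $x$ of vectors. The Weil representation $\omega$ of $G\times H$ on $\mathcal S(V^r)$ satisfies
$$\omega(m(a))\phi(x)=|\det a|_E^r\,\phi(xa),\qquad \omega(n(b))\phi(x)=\psi(\operatorname{tr}bT(x))\,\phi(x),\qquad \omega(h)\phi(x)=\phi(h^{-1}x).$$
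Weyl elements act by Fourier transforms. For $T>0$, let $\mathbf e_T(g)$ be the value of the $g_\infty$-translate of the Gaussian at a tuple with moment matrix $T$.

A function $\Phi\in\mathcal S(V^n)$ gives a standard section $f_\Phi^{(s)}$ of the degenerate principal series $I(s)$ of $\mathrm U(n,n)$. We write $E(s,g,f)$ and $W_T(s,g,f)$ for Eisenstein series and Whittaker functions. Normalize the measure on $H(F_w)$ by
$$W_{T(x)}(0,1,f_{\Phi_w})=\int_{H(F_w)}\Phi_w(h^{-1}x)\,dh\qquad(\det T(x)\ne0).\tag{2.1}$$
Put $\operatorname{vol}^\natural(L)=\operatorname{vol}(H(F_\infty)L)$, with Euler products regularized by $b_{2r}$ as in [LL21, §3].

For a place $u$ of $E$ above a nonsplit place $v$, let ${}^uV$ be the hermitian space over $E$ that differs from $V$ exactly at $v$. If $v$ is real, it has signature $(n-1,1)$ there. Put ${}^uH=\mathrm U({}^uV)$. The variety $X_L$ is attached to ${}^{\mathbf u}H$ for a fixed archimedean place $\mathbf u$.

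**(A) Local theta lifts** ([GI16, Theorem 4.1], [LL21, Propositions 3.6 and 3.13]). Let $v$ be finite. The coinvariants $(\bar\pi_v\otimes\omega_v)_{G(F_v)}$ are nonzero for exactly one hermitian space of rank $n$, and then form an irreducible unitary representation $\tilde\pi_v$. If $\vartheta(\varphi,\phi)$ is the image of $\bar\varphi\otimes\phi$, then
$$\mathfrak Z_v^\natural(\bar\varphi_1,\varphi_2,\phi_1\otimes\bar\phi_2)=c_v\,\langle\vartheta(\varphi_1,\phi_1),\vartheta(\varphi_2,\phi_2)\rangle,\qquad c_v\neq0.\tag{2.2}$$
At a split place, this is nonzero for some vectors such that $\phi_1\otimes\bar\phi_2$ has *regular support*, meaning support in $\{\det T(x)\ne0\}$.

For $v\notin\mathtt R_\pi\cup\mathtt S'$, the space in question is $V_v$, and $\vartheta(\cdot,1_{\Lambda_v^r})\neq0$. Moreover, the Hecke algebra of $L_v$ carries $1_{\Lambda_v^r}$ into the span of its $G(F_v)$-translates ([Liu22], [LL21, §11], [LL22, §3]).

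### 2.2. Cohomology and heights

Until §7.2, let $\mathtt R\supset\mathtt R_\pi$ consist of at least two split places, all in $\mathtt V^\heartsuit$. Let $L=L_{\mathtt R}L^{\mathtt R}$ be neat. Let $\ell$ be a prime that is unramified in $E$ and prime to $\mathtt R\cup\mathtt S$. Write $\mathbb S\subset\mathbb T^{\mathtt R}$ for the subalgebra supported at split places, and put $\mathfrak m=\mathbb S\cap\ker\chi$.

Let $\Pi=\Pi_1\boxplus\dots\boxplus\Pi_k$ be the base change of $\pi$, dualized if necessary so that it has the Satake parameters of $\tilde\pi^\infty$.

**(B) The multiplicity formula** ([Mok15], [KMSW]; see [LL21, §§3, 9]). An automorphic representation of ${}^uH$ on which $\mathbb S$ acts through $\chi$ has all its components in the $L$-packets of $\Pi$. The members of the packet at $w$, over all hermitian spaces of rank $n$, are labelled by the characters of the component group of $\Pi_w$. Evaluating a label on the element that is $-1$ on $\Pi_j$ gives a sign $\eta_w(j)$. A product of members is automorphic if and only if $\prod_w\eta_w(j)=1$ for every $j$, and it then has multiplicity one.

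At a real place the parameter is a sum of $n$ distinct characters. The packet for $\mathrm U(n-1,1)$ consists of discrete series $D_1,\dots,D_n$. The label of $D_i$ differs from that of the trivial representation of $\mathrm U(n)$ exactly at the $i$-th character.

**(C) Galois representations** ([LL21, Proposition 6.9, Lemma 3.15, Hypothesis 6.6]). We have $H^i(\bar X_L,\bar{\mathbb Q}_\ell)_{\mathfrak m}=0$ for $i\neq n-1$. Suppose that $D_i\otimes\xi$, trivial at the other real places, is automorphic for ${}^{\mathbf u}H$, and that the $i$-th character belongs to $\Pi_j$. Then the multiplicity space of $\xi$ in $H^{n-1}$ is, up to semisimplification and conjugation by $\mathrm{Gal}(E/F)$, the Galois representation of weight $n-1$ attached to $\Pi_j$. That representation satisfies local-global compatibility away from $\ell$.

**(D) Heights** ([LL21, §6 and Appendix B]). Beilinson's height $\langle\,,\rangle$ is a sesquilinear pairing, with values in $\mathbb C\otimes\mathbb Q_\ell$, on a subspace of $\mathrm{CH}^r(X_L)^0_{\mathbb C}$. Some element of $\mathbb S\setminus\mathfrak m$ carries every cycle into this subspace. The pairing $\langle\,,\rangle^\natural=\operatorname{vol}^\natural(L)\langle\,,\rangle$ is independent of the level and is invariant under $H(\mathbb A_F^{\infty,\ell})$. For cycles with disjoint supports, the height is a sum of local indices $\langle\,,\rangle_u$.

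Let $u\nmid\ell\infty$, and let $E'/E_u$ be a finite extension of ramification index $e$. Take a regular projective model of $X_L$ over $O_{E'}$. Suppose that the two cycles extend to classes $\mathcal C_1,\mathcal C_2$ in codimension $r$ in $K$-theory with supports, and that these have zero cycle class in $H^{2r}(\,\cdot\,,\mathbb Q_\ell(r))$ of the model. Then the local index is $e^{-1}\log q_u$ times the intersection number $\mathcal C_1\cdot\bar{\mathcal C}_2$.

Finally, $Z_T(\phi)$ denotes Kudla's special cycle. For $T>0$ it depends only on the restriction of $\phi$ to $\{T(x)=T\}$, and $t^*Z_T(\phi)=Z_T(t\phi)$ for $t\in\mathbb T^{\mathtt R}$.

## 3. Almost spherical representations and unimodular lattices

In this section and the next we work at a place of $\mathtt S'$ and omit it from the notation. Thus $E/F$ is ramified, with odd residue cardinality $q$ and uniformizer $\varpi\in E$. Put $\nu=|\cdot|_E$. We use $\times$ and $\rtimes$ for normalized induction, and write
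$$J(s)=\nu^{s_1}\times\dots\times\nu^{s_r}\rtimes1 .$$
The representation $\nu^{1/2}\rtimes1$ of $\mathrm U(1,1)$ has the Steinberg representation $\mathrm{St}$ as its socle and the trivial representation as its quotient.

### 3.1. The shape of $\pi$

Let $I\subset K$ be an Iwahori subgroup. Then $\mathbb C[I\backslash K/I]$ is the Hecke algebra of $\mathrm{Sp}_{2r}(\mathbb F_q)$. Let $\kappa$ be its character that sends the generator of the long simple root to $-1$ and the other generators to $q$.

**Definition 3.1.** An irreducible representation is *regularly almost spherical* if its $I$-invariants contain $\kappa$, and its Satake parameter contains $q^{\pm1/2}$ but not $-q^{\pm1/2}$. Such a representation embeds in some $J(s)$, and the Satake parameter is $\{q^{\pm s_i}\}$.

**Lemma 3.2.** *If $\pi$ is tempered and regularly almost spherical, then*
$$\pi\subset\mu_1\times\dots\times\mu_{r-1}\rtimes\mathrm{St}$$
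*for some unramified unitary characters $\mu_i$.*

*Proof.* Let $M$ be a standard Levi subgroup, and let $\kappa_M$ be the restriction of $\kappa$ to its finite Hecke algebra. By Frobenius reciprocity, the $\kappa$-eigenspace of a representation induced from $M$ is the $\kappa_M$-eigenspace of the inducing representation. On a general linear factor, the $\kappa_M$-eigenvectors are the spherical vectors. An unramified principal series of $M$ has exactly one constituent containing $\kappa_M$.

Call $s$ *allowed* if $\pi\subset J(s)$. An irreducible subrepresentation of a filtered representation embeds in one of the graded pieces. Therefore:

$(*)$ If $s$ is allowed, then $\pi$ embeds in the representation induced from the constituent containing $\kappa_M$ of the principal series of $M$ with exponents $s$.

The spherical constituent of a principal series of $\mathrm{GL}_r$ is a subrepresentation when the real parts of the exponents are nondecreasing. By $(*)$, the nondecreasing rearrangement of an allowed $s$ is allowed. Casselman's criterion for temperedness says that its first entry has nonnegative real part. So *every entry of an allowed $s$ has nonnegative real part*.

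Suppose that $s$ is allowed and $\operatorname{Re}s_r>0$. Then $\nu^{s_r}\rtimes1$ is reducible, since otherwise we could replace $s_r$ by $-s_r$. Restriction to $\mathrm{SL}_2(F)$ shows that $q^{2s_r}=q$. Regularity gives $s_r=\frac12$.

Apply this to a nondecreasing $s$. All real parts lie in $[0,\frac12]$, so the principal series of $\mathrm{GL}_r$ is irreducible and every permutation of $s$ is allowed. Hence each $s_i$ is imaginary or equal to $\frac12$. By Definition 3.1, at least one equals $\frac12$.

Suppose that two entries equal $\frac12$, and put them last. The representation $1_{\mathrm{GL}_2}\rtimes1$ contains $\kappa$ and is semisimple, being unitary. It lies in $\nu^{-1/2}\times\nu^{1/2}\rtimes1$, which has the same constituents as $\nu^{1/2}\times\nu^{1/2}\rtimes1$. So the constituent containing $\kappa$ embeds in $\nu^{-1/2}\times\nu^{1/2}\rtimes1$. By $(*)$, the tuple $(\dots,-\frac12,\frac12)$ is allowed, which is a contradiction.

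Thus we may take $s_r=\frac12$ and all other entries imaginary. Apply $(*)$ with $M=\mathrm{GL}_1^{r-1}\times\mathrm U(1,1)$. $\square$

It follows that $\pi$ has parameter
$$\mathrm{St}_2\oplus\bigoplus_{i=1}^{r-1}(\mu_i\oplus\mu_i^{-1}).\tag{3.1}$$
An unramified character cannot restrict to the ramified character $\eta_{E/F}$. So $\mathrm{St}_2$ is the only conjugate-symplectic summand, and the component group is $\mathbb Z/2$. *The packet therefore has one member on the quasi-split group, namely $\pi$, and one on the non-quasi-split group.*

### 3.2. Witt's theorem

Let $\Lambda$ be a unimodular lattice in a hermitian space, and let $L$ be its stabilizer. Call a tuple in $\Lambda$ *primitive* if it is linearly independent modulo $\varpi$. The following lemma is classical.

**Lemma 3.3.** *Primitive tuples $x,y$ with $T(x)=T(y)$ are conjugate under $L$.*

*Proof.* Witt's theorem for the quadratic space $\Lambda/\varpi\Lambda$ gives a product of reflections carrying the reduction of $x$ to that of $y$. Reflections lift to $L$, so we may assume $x\equiv y\pmod\varpi$.

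Put $c=(x+y)/2$ and $d=(y-x)/2$. Then $c$ is primitive and $(c_i,d_j)+(d_i,c_j)=0$. Extending $c$ to a basis of $\Lambda$, we find a skew-hermitian form $B$ on $\Lambda$, with values in $\varpi O_E$, such that $B(c_i,\cdot)=(d_i,\cdot)$. Write $B=(A\,\cdot,\cdot)$. Then $A\in\varpi\operatorname{End}(\Lambda)$ is skew-adjoint and $Ac=d$. The element $(1+A)(1-A)^{-1}$ of $L$ carries $x$ to $y$. $\square$

**Corollary 3.4.** *Let $L^\star\subset G$ be the stabilizer of a unimodular lattice in the split hermitian space. Then $\pi^{L^\star}=0$, and every character of $L^\star$ occurs at most once in $\pi$.*

*Proof.* A full isotropic flag is spanned by a primitive tuple with zero moment matrix. By Lemma 3.3, $G$ is the product of a Borel subgroup and $L^\star$. So every character of $L^\star$ occurs at most once in $J=\mu_1\times\dots\times\mu_{r-1}\times\nu^{1/2}\rtimes1$.

The trivial character already occurs in the quotient $\mu_1\times\dots\times\mu_{r-1}\rtimes1_{\mathrm U(1,1)}$, which is induced from an unramified character. By Lemma 3.2, $\pi$ lies in the kernel of this quotient. $\square$

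**Corollary 3.5.** *Let $T$ be nonsingular of size $r$. On $\{x\in V^r:T(x)=T\}$, every $L$-invariant Schwartz function is a finite linear combination of the functions $1_{\Lambda^r}(xa)$ with $a\in\mathrm{GL}_r(E)$.*

*Proof.* The lattice $M_x=\{c\in E^r:xc\in\Lambda\}$ is integral for $T$. It determines the $L$-orbit of $x$, by Lemma 3.3 applied to the image of a basis of $M_x$.

The function $1_{\Lambda^r}(xa)$ is the indicator of the condition $M_x\supset aO_E^r$. Only finitely many integral lattices contain a given lattice. Möbius inversion therefore expresses the indicator of each orbit in the required form. A compact set meets only finitely many orbits. $\square$

## 4. The local theta correspondence

**Proposition 4.1.** *Let $V$ be nonsplit of dimension $2r$, and let $\Lambda\subset V$ be unimodular. Then $\tilde\pi$ is the member of the packet (3.1) on $\mathrm U(V)$, and $\vartheta(\cdot,1_{\Lambda^r})\neq0$. In particular, $\tilde\pi^L\neq0$.*

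*Proof.* Let $V_0$ be the anisotropic plane. By induction on $r$, we construct an equivariant map
$$\mathcal S(V^r)\longrightarrow(\mu_1\times\dots\times\mu_{r-1}\rtimes\mathrm{St})\boxtimes(\mu_1^{-1}\times\dots\times\mu_{r-1}^{-1}\rtimes1_{\mathrm U(V_0)})\tag{4.1}$$
that does not kill $1_{\Lambda^r}$.

For $r=1$, send $\phi$ to the function $g\mapsto\omega(g)\phi(0)$ in $\nu^{1/2}\rtimes1$. This map is $\mathrm U(V_0)$-invariant and does not kill $1_\Lambda$. Since $V_0$ is anisotropic, a functional invariant under all $n(b)$ is a multiple of $\phi\mapsto\phi(0)$, and this is not invariant under $m(a)$. So $\mathcal S(V_0)$ has no trivial quotient, and the image is $\mathrm{St}$.

For $r>1$, write $\Lambda=O_Ee\oplus\Lambda'\oplus O_Ee^*$, where $e,e^*$ is a hyperbolic pair orthogonal to $\Lambda'$. Put $V'=\Lambda'\otimes E$. Define $\beta:\mathcal S(V^r)\to\mathcal S(V'^{\,r-1})$ by
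$$\beta\phi(y)=\int_{E^\times}\int_{E^{r-1}}\phi(te,\;y_1+z_1e,\dots,y_{r-1}+z_{r-1}e)\,\mu_1(t)^{-1}|t|_E^{1/2}\,dz\,d^\times t .$$
The integral converges because $\mu_1$ is unitary.

Consider the parabolic subgroups of $G$ and $\mathrm U(V)$ with Levi factors $E^\times\times\mathrm U(r-1,r-1)$ and $E^\times\times\mathrm U(V')$. The formulas of §2.1 give the following.

- Their unipotent radicals leave $\beta$ invariant. Indeed, $e$ is orthogonal to all the arguments of $\phi$, and the remaining elements only translate $z$.
- The two factors $E^\times$ act through $\nu^{r-1/2}\mu_1$ and $\nu^{r-1/2}\mu_1^{-1}$. For both groups, $\nu^{r-1/2}$ is the square root of the modulus character.
- The map $\beta$ intertwines the actions of $\mathrm U(r-1,r-1)\times\mathrm U(V')$. For Weyl elements, this holds because restricting to $e^\perp$ and integrating along $Ee$ commutes with the Fourier transform.

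Furthermore, up to a positive constant,
$$\beta1_{\Lambda^r}=\bigl(1-\mu_1(\varpi)^{-1}q^{-1/2}\bigr)^{-1}\,1_{\Lambda'^{\,r-1}} .$$
The induction hypothesis and Frobenius reciprocity now give (4.1).

The target of (4.1) is unitary of finite length, hence semisimple. The constituents of both factors have parameter (3.1), so those of the first factor are all isomorphic to $\pi$. Thus $1_{\Lambda^r}$ has nonzero image in a quotient $\pi\boxtimes\sigma$ of $\omega$, with $\sigma$ in the packet. By (A), $\sigma=\tilde\pi$. $\square$

We return to the global notation. By (A) and Proposition 4.1, $V$ is the space given by theta dichotomy at every place. Since it is incoherent, the root number of $\pi$ is $-1$ by [GI16, Theorem 4.1]. Hence $L(\frac12,\pi)=0$.

## 5. Semi-global integral models

Fix $v\in\mathtt S'$, with residue characteristic $p$, and let $u$ be the place of $E$ above it. Let $\varpi$ be a uniformizer of $E_u$, and put $q=q_v=q_u$.

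### 5.1. The Krämer model

Choose a CM type, and a finite extension $E'/E_u$ such that there is a polarized abelian scheme $A_0$ of this type over $O_{E'}$. We allow $E'/E_u$ to ramify, with index $e$. By [RSZ21], $X_L\otimes E'$ is a moduli space of polarized abelian varieties $A$ with $O_E$-action. Take its flat closure in the integral moduli space of [RZ96].

The following results of Luo, Mihatsch and Zhang [LMZ] hold with no condition on the CM type or on ramification over $\mathbb Q$.

- The factors of $A[p^\infty]$ at places other than $v$ correspond to étale groups (Theorem 1.4 there). They contribute only finite étale level structures.
- The local model is the base change to $O_{E'}$ of the local model for $E_u/F_v$ (Theorem 1.2 there).
- The Rapoport–Zink space is the base change of the one for $E_u/F_v$, compatibly with special cycles (Theorem 1.5 there).

Krämer's resolution of the local model for $E_u/F_v$ is the blow-up of its singular point [Kra03; Shi23, Appendix A], so it is equivariant. The local model diagram transports its base change to a modification $\mathcal X$ of the flat closure. This is a projective flat $O_{E'}$-scheme, on which $\mathbb S$ acts by étale correspondences. Let $Y$ be its special fiber, and let $\mathcal N$ be the Krämer Rapoport–Zink space for $E_u/F_v$. We use the following standard properties.

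**(M1)** [Kra03] The fiber $Y$ is the union of two smooth varieties crossing along a smooth variety $Q$. The scheme $\mathcal X$ is smooth away from $Q$. Along $Q$ it has étale local equation $xy=\varpi$.

**(M2)** [RZ96, Chapter 6; HLSY23, §§2–3] Over the completed maximal unramified extension, the completion of $\mathcal X$ along the basic locus is the base change of
$${}^uH(F)\backslash\,\mathcal N\times H(\mathbb A_F^{\infty,v})/L^v .$$
It contains $Q$. The nonsmooth locus of $\mathcal N$ is a disjoint union of smooth quadrics of dimension $n-2$, indexed equivariantly by the unimodular lattices of the split space ${}^uV_v$.

**(M3)** [How19, §4; HLSY23, §10; LL21, §8] The special divisors are finite and unramified over $\mathcal X$, and are étale locally Cartier divisors. (The proof in [How19] uses only deformation theory and the local model.) Their derived products therefore define classes $\mathcal C_T(\phi)$ of perfect complexes that extend $Z_T(\phi)$. Here $T>0$ has size $r$, and $\phi$ is $L$-invariant with $\phi_v=1_{\Lambda_v^r}$. For $t\in\mathbb S$ we have $t^*\mathcal C_T(\phi)=\mathcal C_T(t\phi)$.

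An intersection of $n$ special divisors with nonsingular moment matrix lies in the basic locus. There it is uniformized by the intersections of the divisors $\mathcal Z(x_i)\subset\mathcal N$, for $x\in({}^uV)^n$ with that moment matrix.

### 5.2. Cohomology vanishing

**Proposition 5.1.** *Some element of $\mathbb S\setminus\mathfrak m$ annihilates $H^{2r}(\mathcal X,\mathbb Q_\ell(r))$.*

*Proof.* It suffices to show that $H^{n}(\mathcal X,\bar{\mathbb Q}_\ell(r))_{\mathfrak m}=0$ for every identification $\mathbb C\simeq\bar{\mathbb Q}_\ell$. By proper base change we may replace $\mathcal X$ by $Y$. Deligne's theorem shows that $H^{n-1}(\bar Y)$ has weights at most $n-1$, so $H^{n-1}(\bar Y)(r)$ has no Frobenius coinvariants. We are reduced to proving $H^n(\bar Y)_{\mathfrak m}=0$.

By (M1), the only nonzero sheaf of vanishing cycles is $\bar{\mathbb Q}_\ell(-1)$ on $Q$, in degree one. Using (C), we get an exact sequence
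$$H^{n-1}(\bar Y)_{\mathfrak m}\to H^{n-1}(\bar X_L)_{\mathfrak m}\xrightarrow{\ \partial\ }H^{n-2}(\bar Q)(-1)_{\mathfrak m}\to H^n(\bar Y)_{\mathfrak m}\to0 .$$
We show that $\partial$ is onto. Let $\Xi$ be the set of representations $\xi$ of $H(\mathbb A_F^{\infty,v})$ such that $1_\infty\otimes\pi_v\otimes\xi$ is automorphic for ${}^uH$ with base change $\Pi$. Put $d=\sum_{\xi\in\Xi}\dim\xi^{L^v}$.

*The target of $\partial$ has dimension at most $d$.* The middle cohomology of an even-dimensional smooth quadric has a basis given by its two rulings. The stabilizer $L^\star$ of a unimodular lattice therefore acts on the middle cohomology of its quadric by $1\oplus\varepsilon$, for some character $\varepsilon$. By (M2) and (B), and because $\pi_v$ is the only member of its packet on ${}^uH(F_v)$,
$$H^{n-2}(\bar Q)_{\mathfrak m}=\bigoplus_{\xi\in\Xi}\xi^{L^v}\otimes\bigl(\pi_v\otimes(1\oplus\varepsilon)\bigr)^{L^\star}.$$
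By Corollary 3.4, the last factor has dimension at most one.

*The rank of $\partial$ is at least $d$.* Number the $\Pi_j$ so that the summand $\mathrm{St}_2$ of (3.1) occurs in $\Pi_1$. Choose $i$ such that the $i$-th character at $\mathbf u$ belongs to $\Pi_1$.

Let $\xi\in\Xi$. Replacing $\pi_v$ by $\tilde\pi_v$ changes the sign $\eta_v(j)$ exactly for $j=1$. Replacing the trivial representation at $\mathbf u$ by $D_i$ changes $\eta_{\mathbf u}(j)$ exactly for $j=1$. By (B), $D_i\otimes\tilde\pi_v\otimes\xi$ is automorphic for ${}^{\mathbf u}H$.

By (C), the corresponding Galois representation is that of $\Pi_1$. Because of the summand $\mathrm{St}_2$, it has a Frobenius eigenvalue of weight $n$ at $u$. Since $\tilde\pi_v^{L_v}\neq0$ by Proposition 4.1, the space $H^{n-1}(\bar X_L)_{\mathfrak m}$ has at least $d$ eigenvalues of weight $n$. None of them occurs in $\ker\partial$, which is a quotient of $H^{n-1}(\bar Y)_{\mathfrak m}$. $\square$

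## 6. Local indices

### 6.1. The comparison away from $\mathtt S'$

By (A) and Proposition 4.1, we can choose factorizable $\varphi_1,\varphi_2,\phi_1,\phi_2$ as in Theorem 1.3 with the following properties:

- $\phi_{iw}=1_{\Lambda_w^r}$ for $w\notin\mathtt R$;
- $\phi_{1w}\otimes\bar\phi_{2w}$ has regular support for $w\in\mathtt R$;
- $\prod_{w<\infty}\mathfrak Z_w^\natural\neq0$.

Shrink $L_{\mathtt R}$ so that it fixes $\phi_1$ and $\phi_2$. Let $\tau\in\mathbb S$ satisfy $\chi(\tau)=1$ and be a multiple of the element in (D). Let $\Phi$ be the product of the Gaussian and $\tau\phi_1\otimes\overline{\tau\phi_2}$.

As in [HSY23, §12], we absorb correction terms into the section. Let $f$ be obtained from $f_\Phi$ by replacing its component at each $v\in\mathtt S$ with
$$f_v^{(s)}=f_{\Phi_v}^{(s)}+s\,f_{\Phi'_v}^{(s)},$$
where $\Phi'_v\in\mathcal S(({}^uV_v)^n)$ is still to be chosen.

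For $g_1,g_2\in G(\mathbb A_F^{\mathtt R})$, hermitian matrices $T_1,T_2$ of size $r$, and a place $u$ of $E$ above $v$, put
$$I_{T_1,T_2,u}=\operatorname{vol}^\natural(L)\,\mathbf e_{T_1}(g_1)\overline{\mathbf e_{T_2}(g_2)}\,\bigl\langle Z_{T_1}(\omega(g_1^\infty)\tau\phi_1),\,Z_{T_2}(\omega(g_2^\infty)\tau\phi_2)\bigr\rangle_u ,$$
$$\mathfrak E_{T_1,T_2,u}=\sum_T W_T'(0,(g_1,g_2)_v,f_v)\prod_{w\neq v}W_T(0,(g_1,g_2)_w,f_w).$$
The first expression is zero unless $T_1,T_2>0$. In the second, $T$ runs over the nonsingular matrices with diagonal blocks $T_1,T_2$ that are represented by ${}^uV$. The sum is empty if $v$ splits.

**(E) The comparison of Li and Liu** ([LL21, §§3, 7–10], [LL22, §4]). For suitable $\Phi'_v$ at $v\in\mathtt S_\pi$, and for all $\tau$ divisible by a suitable element of $\mathbb S\setminus\mathfrak m$, the following hold.

1. $E'(0,(g_1,g_2),f)=\sum_{T_1,T_2}\sum_u\mathfrak E_{T_1,T_2,u}$, and the sum converges absolutely.
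2. $I_{T_1,T_2,u}=\mathfrak E_{T_1,T_2,u}$ for every finite $u$ not above $\mathtt S'$.
3. Fix $T_2>0$, $g_2$ and an archimedean $u$. Then $\sum_{T_1}(\mathfrak E_{T_1,T_2,u}-I_{T_1,T_2,u})$ is the value at $g_1$ of an automorphic function $\mathcal J_u$ of moderate growth, and $\int\bar\varphi_1\mathcal J_u=0$.

Part 3 comes from the proof of [LL21, Proposition 10.1]; for this formulation see [Qiu, §1.2]. The function $\mathcal J_u$ is the integral of the Kudla–Millson theta series of ${}^uV$ against a fixed smooth form, and $\pi$ has no theta lift to ${}^uV$.

**Remark 6.1.** In [LL22], part 2 is stated when the ramified places with the same residue characteristic as $u$ have root number $+1$ and are unramified over $\mathbb Q$. These conditions serve to construct and uniformize the integral model. The three results of [LMZ] in §5.1 remove them: places not below $u$ contribute only étale data, whatever their lattices, and at the place below $u$ one has the base change of the relative local model and Rapoport–Zink space. As in [Chi], we use part 2 in this generality.

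### 6.2. The comparison at $\mathtt S'$

Let $u$ lie above $v\in\mathtt S'$. For $x\in({}^uV_v)^n$ with $T=T(x)$ nonsingular, put
$$\mathrm{Int}(x)=\chi\bigl(\mathcal N,\mathcal O_{\mathcal Z(x_1)}\otimes^{\mathbb L}\dots\otimes^{\mathbb L}\mathcal O_{\mathcal Z(x_n)}\bigr).$$
The main theorem of [HLSY23] states that
$$\mathrm{Int}(x)=\frac{-2\frac{d}{dX}\big|_{X=1}\mathrm{Den}(\Lambda_v,T,X)}{\mathrm{Den}(\Lambda_v,\Lambda_v)}+\sum_jc_j\,\mathrm{Den}(M_j,T).$$
Here $\mathrm{Den}$ denotes local densities. The finitely many lattices $M_j\subset{}^uV_v$ and constants $c_j$ are independent of $x$. We do not need to know them.

Suppose first that $\psi_v$ is unramified. For a lattice $M$ of rank $n$, the function $W_T(s,1,f_{1_{M^n}})$ is $\mathrm{Den}(M,T,q^{-2s})$ times a nonzero constant independent of $T$ and $s$ [HSY23, §12]. By (2.1), its value for $M=\Lambda_v$, $s=0$ and $T$ a Gram matrix of $\Lambda_v$ is $\operatorname{vol}(L_v)$. So there is a combination $\Phi'_v$ of the functions $1_{M_j^n}$ such that
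$$\operatorname{vol}(L_v)\,\log q\cdot\mathrm{Int}(x)=W'_T(0,1,f_v)\qquad\text{for all }x.\tag{6.1}$$

A general $\psi_v$ is obtained from an unramified one by scaling by a norm. Making this substitution in the Whittaker integrals multiplies both sides of (6.1) by the same constant, and changes $f_{\Phi_v}^{(s)}$ by $s$ times a holomorphic section. Now $I(0)$ is spanned by the Siegel–Weil sections of $V_v$ and ${}^uV_v$ [KS97], and those of $V_v$ have $W_T(0)=0$. So (6.1) still holds after changing $\Phi'_v$. We fix $\Phi'_v$ accordingly.

Put $\Sigma=\mathtt R\cup\mathtt S'$.

**Proposition 6.2.** *If $\tau$ is divisible by the element of Proposition 5.1, then $I_{T_1,T_2,u}=\mathfrak E_{T_1,T_2,u}$ for $g_1,g_2\in G(\mathbb A_F^\Sigma)$.*

*Proof.* Both sides vanish unless $T_1,T_2>0$. Put $\phi_i'=\omega(g_i^\infty)\tau\phi_i$ and
$$\mathcal C_i=\mathcal C_{T_i}(\phi'_i)=\tau^*\mathcal C_{T_i}(\omega(g_i^\infty)\phi_i).$$
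The Chern character commutes with étale correspondences. So $\mathrm{ch}_r(\mathcal C_i)=0$ in $H^{2r}(\mathcal X,\mathbb Q_\ell(r))\otimes\mathbb C$, by Proposition 5.1.

The singularities in (M1) are of type $A_{e-1}$. Successive blow-ups give a projective resolution $\rho:\tilde{\mathcal X}\to\mathcal X$ with $R\rho_*\mathcal O=\mathcal O$. The classes $\rho^*\mathcal C_i$ are products of $r$ divisors, and their cycle classes $\rho^*\mathrm{ch}_r(\mathcal C_i)$ vanish. By (D) and the projection formula, the local index is
$$e^{-1}\log q\cdot\chi(\mathcal X,\mathcal C_1\otimes^{\mathbb L}\bar{\mathcal C}_2).$$

By the regular support condition, only nonsingular $T$ contribute to this intersection. For each such $T$ represented by ${}^uV$, the tuples with moment matrix $T$ form one free ${}^uH(F)$-orbit. Choose $x_T$ in it. Base change to $O_{E'}$ multiplies $\mathrm{Int}(x_T)$ by $e$. Hence (M2) and (M3) show that the local index equals
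$$\log q\sum_T\mathrm{Int}(x_T)\sum_{h\in H(\mathbb A_F^{\infty,v})/L^v}(\phi'_1\otimes\bar\phi'_2)^v(h^{-1}x_T).$$
Multiply by $\operatorname{vol}^\natural(L)\,\mathbf e_{T_1}(g_1)\overline{\mathbf e_{T_2}(g_2)}$. Then apply (6.1) at $v$ and (2.1) at all other places. $\square$

## 7. The arithmetic inner product formula

### 7.1. Preparation

Fix $\tau$ so that (E) holds and Proposition 6.2 holds at every place of $\mathtt S'$. By weak approximation, $G(F)G(\mathbb A_F^\Sigma)$ is dense in $G(\mathbb A_F)$.

For $\phi\in\mathcal S(V^r\otimes\mathbb A_F^\infty)$, define a holomorphic form $\Psi_\phi\in\pi$ of lowest weight by requiring
$$\int_{G(F)\backslash G(\mathbb A_F)}\varphi\,\overline{\Psi_\phi}=\frac{C_r^{[F:\mathbb Q]}}{b_{2r}(0)}\prod_{w<\infty}\mathfrak Z^\natural_w(\bar\varphi_{1w},\varphi_w,\phi_{1w}\otimes\bar\phi_w)$$
for all $\varphi$ with the same archimedean component as $\varphi_2$. By (2.2), the map $\phi\mapsto\Psi_\phi$ is linear and $G(\mathbb A_F^\infty)$-equivariant. Also $\Psi_{t\phi}=\chi(t)\Psi_\phi$ for $t\in\mathbb T^{\mathtt R}$ and $L^{\mathtt R}$-invariant $\phi$. By our choice of data, $\Psi_{\phi_2}\neq0$.

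Define coefficients $a_T$ by the Fourier expansion
$$\Psi_\phi(g)=\sum_{T>0}a_T(\omega(g^\infty)\phi)\,\mathbf e_T(g).$$

The doubling integral of $E(s,\cdot,f)$ is $L(s+\frac12,\pi)/b_{2r}(s)$ times normalized local integrals that are holomorphic at $0$ [LL21, §3]. Since $L(\frac12,\pi)=0$, its derivative at $0$ depends only on $f^{(0)}$. The corrections $\Phi'_v$ therefore play no role, and
$$\int\overline{\varphi_1(g_1)}\,E'(0,(g_1,g_2),f)\,dg_1=L'(\tfrac12,\pi)\,\overline{\Psi_{\phi_2}(g_2)}.\tag{7.1}$$

Call $\phi$ *basic* if $\phi=\omega(g)\tau\phi_2$ for some $g\in G(\mathbb A_F^{\infty,\Sigma})$. Let $\mathcal F$ be the span of the functions obtained from basic ones by replacing the component at $\mathtt S'$ with an arbitrary $L_{\mathtt S'}$-invariant Schwartz function. By the last assertion of (A), $\mathcal F$ is stable under $\mathbb T^{\mathtt R}$.

**Proposition 7.1.** *On the span of the classes $Z_T(\phi)\in\mathrm{CH}^r(X_L)^0_{\mathbb C}$, with $T>0$ and $\phi\in\mathcal F$, there is an antilinear form $\lambda$ such that*
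$$\lambda(Z_T(\phi))=L'(\tfrac12,\pi)\,\overline{a_T(\phi)}.\tag{7.2}$$

*Proof.* First let $\phi=\omega(g_2)\tau\phi_2$ be basic, and put $z=Z_T(\phi)$. For $g\in G(\mathbb A_F^\Sigma)$, consider
$$h_z(g)=\sum_{T_1>0}\mathbf e_{T_1}(g)\,\langle Z_{T_1}(\omega(g^\infty)\tau\phi_1),z\rangle^\natural .$$
Sum (E) and Proposition 6.2 over $u$ and $T_1$. This shows that $\overline{\mathbf e_T(1)}\,h_z(g)$ equals the $T$-th Fourier coefficient of $E'(0,(g,g_2),f)$ in the second variable, minus $\sum_{u\mid\infty}\mathcal J_u(g)$.

So $h_z$ extends to a continuous function of moderate growth on $G(F)\backslash G(\mathbb A_F)$, and the extension is unique by density. Put $\lambda(z)=\int\bar\varphi_1h_z$. As $h_z$ depends only on the class of $z$, and antilinearly, $\lambda$ is well defined on the span of these classes. Part 3 of (E) and (7.1) give (7.2).

Now let $\phi\in\mathcal F$ be general. At a place of $\mathtt S'$, the functional $a_T$ transforms under $n(b)$ by $\psi(\operatorname{tr}bT)$. Like $Z_T$, it therefore depends only on the restriction of the local component to $\{T(x)=T\}$. By Corollary 3.5, we may assume that $\phi$ is obtained from a basic function by the substitution $x\mapsto xa_{\mathtt S'}$, for some $a_{\mathtt S'}\in\mathrm{GL}_r(E_{\mathtt S'})$.

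Choose $a\in\mathrm{GL}_r(E)$ close to $a_{\mathtt S'}$ at $\mathtt S'$ and close to $1$ at $\mathtt R$. Then $\phi'(x)=\phi(xa^{-1})$ is a scalar multiple of a basic function. Let $T'$ be the moment matrix of $xa$ when $T(x)=T$.

We have $Z_T(\phi)=Z_{T'}(\phi')$, because the cycle attached to a tuple depends only on its span. We have $a_T(\phi)=a_{T'}(\phi')$, because $\Psi_{\phi'}$ is left invariant under $m(a)\in G(F)$. This reduces us to the basic case. $\square$

### 7.2. Proof of the main results

*Proof of Theorem 1.2.* Shrinking $\mathtt R$ only strengthens the conclusion. So we may assume that $\mathtt R$ consists of split places of $\mathtt V^\heartsuit$, as in §2.2.

Since $\Psi_{\phi_2}\neq0$, density gives $T>0$ and a basic $\phi$ with $a_T(\phi)\neq0$. Put $z=Z_T(\phi)$. For every $t\in\mathbb T^{\mathtt R}\setminus\mathfrak m_\pi^{\mathtt R}$, Proposition 7.1 gives
$$\lambda(t^*z)=\lambda(Z_T(t\phi))=L'(\tfrac12,\pi)\,\overline{\chi(t)\,a_T(\phi)}\neq0 .$$
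So $z$ survives localization at $\mathfrak m_\pi^{\mathtt R}$. Localization commutes with extension of scalars from $\mathbb Q^{\rm ac}$ to $\mathbb C$, and the transition maps in the colimit are injective. The theorem follows. $\square$

*Proof of Theorem 1.3.* By modularity,
$$Z_\phi(g)=\sum_T\mathbf e_T(g)\,Z_T(\omega(g^\infty)\phi)$$
is an automorphic form with values in the Chow group, and $\Theta_\phi(\varphi)=\int\bar\varphi\,Z_\phi$. By (A), $\Theta$ factors through an $H(\mathbb A_F^\infty)$-equivariant map out of the irreducible representation $\tilde\pi^\infty$. In particular, $\Theta_{\tau\phi_i}(\varphi_i)=\Theta_{\phi_i}(\varphi_i)$.

First take the vectors of §6.1. Then $h_z=\langle Z_{\tau\phi_1}(\cdot),z\rangle^\natural$, and so $\lambda(z)=\langle\Theta_{\phi_1}(\varphi_1),z\rangle^\natural$. Summing (7.2) over $T$ gives
$$\langle\Theta_{\phi_1}(\varphi_1),Z_{\tau\phi_2}(g)\rangle^\natural=L'(\tfrac12,\pi)\,\overline{\Psi_{\phi_2}(g)}$$
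for $g\in G(\mathbb A_F^\Sigma)$, and hence for all $g$ by density. Integrating against $\varphi_2$ proves the formula for these vectors.

For arbitrary vectors, let $\ell$ be a prime at which they are unramified, and choose $\mathtt R$ prime to $\ell$. By (D) and (2.2), the height and $\prod\mathfrak Z_w^\natural$ are both invariant sesquilinear forms on $(\tilde\pi^\infty)^{L_\ell}$. This is an irreducible admissible representation of $H(\mathbb A_F^{\infty,\ell})$, so the two forms are proportional. The vectors of §6.1 satisfy $\prod\mathfrak Z_w^\natural\neq0$, so they determine the constant. This proves the formula in general.

If $L'(\frac12,\pi)\neq0$, the formula shows that the map out of $\tilde\pi^\infty$ is nonzero, and therefore injective. $\square$
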